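\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sonic travelling waves in dimension three]{Sonic travelling waves of the nonlinear Schr\"odinger equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the problem
$$
ic\,\pa_1\psi+\Delta\psi+F(|\psi|^2)\psi=0\quad\text{in }\R^3,\qquad \psi(x)\to1\ \text{ as }|x|\to\infty,
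$$
with $F(1)=0$ and $F'(1)=-1$, can have nonconstant solutions of finite energy when $c$ equals the speed of sound $\sqrt2$. This happens for a $\cC^2$-open set of nonlinearities containing saturable models of nonlinear optics, and for arbitrarily $\cC^1$-small perturbations of the Gross--Pitaevskii nonlinearity. Thus the conjecture that travelling waves of finite energy are subsonic fails for general nonlinearities in the physical dimension. We confine the variational problem to a closed ball in the energy space and show that the Lagrange multiplier of the ball vanishes. The Gross--Pitaevskii equation itself is not covered.
\end{abstract}

\maketitle

\section{Introduction}

Consider the travelling wave problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
ic\,\pa_1\psi+\Delta\psi+F(|\psi|^2)\psi=0\quad\text{in }\R^3,\\[2pt]
\psi=1+u,\quad u\in\cX:=\big\{u\in\dot H^1\cap L^6(\R^3;\C):\ |1+u|-1\in L^2(\R^3)\big\},
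\end{array}\right.
\end{equation}
where the speed $c>0$ is given and $x=(x_1,y)\in\R\times\R^2$. We use the usual normalization $F(1)=0$, $F'(1)=-1$. The speed of sound is then $\sqrt2$, and our subject is the \emph{sonic} case $c=\sqrt2$.

If $\psi$ solves \eqref{eq}, then $\Phi(t,x)=\psi(x_1+ct,y)$ solves
$$
i\pa_t\Phi+\Delta\Phi+F(|\Phi|^2)\Phi=0,\qquad |\Phi|\to1\ \text{ as }|x|\to\infty .
$$
This equation describes superfluids, Bose--Einstein condensates and defocusing optical media \cite{JR,JPR,KL}. The choice $F(s)=1-s$ gives the Gross--Pitaevskii equation.

Let $\langle\cdot,\cdot\rangle$ be the real scalar product of $\C$, let $|\cdot|_p$ be the $L^p$-norm, and put $V(s):=\int_s^1F(t)\,dt$. Solutions to \eqref{eq} are critical points of the action $J:=E-cP$, where
$$
E(u):=\frac12\int_{\R^3}|\nabla u|^2+V(|1+u|^2)\,dx,\qquad P(u):=\frac12\int_{\R^3}\langle i\pa_1u,u\rangle\,dx .
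$$
The formula for $P$ is meant for compactly supported $u$; its extension to $\cX$ is recalled in Section 2. Every solution satisfies the Pohozaev identity
$$
J(u)=T(u):=\frac12\int_{\R^3}|\nabla_yu|^2\,dx .
$$
Since $V$ may change sign, we measure the size of $u$ by the energy $\cE$ of the reference nonlinearity $F_\circ(s):=\frac13(e^{3(1-s)}-1)$. Its density $e(u)$ is comparable to $|\nabla u|^2+(|1+u|-1)^2$. We shall work with the closed ball
$$
\cD:=\{u\in\cX:\ \cE(u)\le\rho\}.
$$

The computations of Jones, Putterman and Roberts \cite{JR,JPR} led to a list of conjectures known as the Roberts programme. The first of them, stated for general $F$ in the introduction of \cite{Maris13}, says that nonconstant waves of finite energy exist exactly for the subsonic speeds. The existence part is well understood. After the works \cite{BS,BOS,BGS}, Mari\c{s} \cite{Maris13} obtained waves of least action for all $c\in(0,\sqrt2)$ in all dimensions $N\ge3$; see also \cite{BBM}. For the planar Gross--Pitaevskii equation, Bellazzini and Ruiz \cite{BR} reached almost every subsonic speed, and Gui, Lai, Qin and Wei \cite{GLQW} have recently reached all of them.

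Supersonic waves, and sonic waves in the plane, were excluded by Gravejat \cite{Gr03,Gr04} for the Gross--Pitaevskii equation and by Mari\c{s} \cite{Maris08} for a large class of nonlinearities. These papers leave the sonic speed in $\R^3$ open. In \cite{Maris08} sonic waves are excluded there only under an additional integrability condition on the momentum density. On the line they do occur for some $F$, as Chiron \cite{Chiron} showed by ODE methods. To our knowledge, no sonic wave in $\R^3$ was known for any nonlinearity.

The closest earlier work is that of Chiron and Mari\c{s} \cite{CM}, and it shows where the difficulty lies. Let $F$ be bounded and of class $\cC^3$ with $F''(1)\ne3$. By \cite[Theorem 6]{CM}, the least action waves in $\R^3$ satisfy
\begin{equation}\label{eq:CM}
J(u_c)\sim k_1\sqrt{2-c^2},\qquad E(u_c)\sim \frac{k_2}{\sqrt{2-c^2}}\qquad\text{as }c\to\sqrt2^{\,-}
\end{equation}
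with $k_1,k_2>0$. They flatten out and, after rescaling, converge to ground states of the Kadomtsev--Petviashvili I (KP-I) equation. So no sonic wave can be obtained as their limit. The degenerate case $F''(1)=3$ is not treated in \cite{CM}.

Our starting point is an idea of Bieganowski and Mederski \cite{BM}, introduced for the equation $-\Delta u+\lambda u=g(u)$ with prescribed $L^2$-norm. They replace the $L^2$-sphere by the closed ball, solve the relaxed problem, and only then decide where in the ball the solution lies. An interior solution would have $\lambda=0$, which they exclude by the Pohozaev identity. We apply this scheme to $\cD$ and prove the opposite alternative. The ball removes the flat waves in \eqref{eq:CM}, because their energy is large. A positive multiplier of the ball produces subsonic waves, while a vanishing one produces a sonic wave. We rule out the first case by an a priori estimate of the energy in terms of the action.

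For $K>0$ and $\gamma\ge0$ we consider the following assumptions on $F\in\cC^2([0,\infty))$:
\begin{itemize}
\item[(F1)] $F(1)=0$, $F'(1)=-1$ and $|F|+|F'|+|F''|\le K$.
\item[(F2)] $\big|F(s)-(1-s)-\frac32(1-s)^2\big|\le K|1-s|^3+\gamma|1-s|$ for $s\ge0$.
\end{itemize}
No sign condition is imposed on $F$ or $V$. Condition (F2) with $\gamma=0$ forces $F''(1)=3$, but for $\gamma>0$ it does not. Our main theorem is the following.

\begin{Th}\label{th:main}
For every $K>0$ there are $\gamma_K>0$ and $C_K>0$ with the following property. If $F$ satisfies (F1) and (F2) with $\gamma\le\gamma_K$, then for every $c\in[1,\sqrt2]$ problem \eqref{eq} has a solution with
$$
\cE(u)\le C_K\qquad\text{and}\qquad |u|_\infty\ge 1/C_K .
$$
In particular, there is a nonconstant sonic wave of finite energy. Such a wave exists in each of the following cases.\\
$(a)$ $F$ satisfies (F1) and $\sup|F'-F_*'|$ is small enough, depending on $K$ and $F_*$. Here $F_*$ is any function with bounded $\cC^3$-norm such that $F_*(1)=0$, $F_*'(1)=-1$ and $F_*''(1)=3$.\\
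$(b)$ Given any $\delta>0$, $F$ is a suitable smooth function such that $|F'+1|\le\delta$ on $[0,\infty)$, and $F(s)=1-s$ both in a neighbourhood of $s=1$ and for $|s-1|\ge\delta$.
\end{Th}

Part $(a)$ gives a $\cC^2$-open set of normalized nonlinearities. It applies to the following examples, the first two of which are saturation laws used in optics, cf.\ \cite{KL,CM}.
\begin{itemize}
\item[(E1)] $F(s)=\frac1k\big(e^{k(1-s)}-1\big)$ for all $k$ in an open interval containing $3$.
\item[(E2)] $F(s)=\frac{1+a}{\nu}\Big(\big(\frac{1+a}{s+a}\big)^\nu-1\Big)$ with $a>0$, for all $\nu$ close to $2+3a$.
\item[(E3)] $F(s)=(1-s)+\frac\alpha2(1-s)^2+b(1-s)^3$ with $b>0$, for all $\alpha$ close to $3$. Here one first truncates $F$ for large $s$ and then applies the maximum principle, as in the proof of $(b)$.
\end{itemize}
We do not decide whether the Gross--Pitaevskii equation itself has sonic waves in $\R^3$. Part $(b)$ shows that a nonexistence theorem for it could not follow from the behaviour of $F$ near $s=1$, and would not survive $\cC^1$-small perturbations of $F$. The constant $\gamma_K$ comes from a compactness argument and is not explicit.

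The proof is organized as follows.
\begin{itemize}
\item[\emph{Step 1.}] We prove an anisotropic Sobolev inequality for the part of $J$ which stays coercive at $c=\sqrt2$. It is a nonlinear version of the embedding used for KP-I \cite{dBS}.
\item[\emph{Step 2.}] We show that $\cE(u)\le C\,T(u)$ for solutions of bounded action, provided that $\gamma\cE(u)^3$ is small. A transverse blow-down to an ODE controls the coercive part. A cancellation in the fourth order equation for $|\psi|^2$ then controls the rest.
\item[\emph{Step 3.}] By Step 1, $J$ has a mountain pass geometry in $\cD$ if $\gamma\rho$ is small. We find critical points on large bounded domains, with a multiplier $\lambda\ge0$ of order at most $1/\rho$. Unlike \cite{BM}, we use a minimax and impose the ball by a penalty; cf.\ \cite{JZZ} and \cite{BES} for these two variants. The bound on $\lambda$ comes from the monotonicity trick \cite{Struwe,Jeanjean}.
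\item[\emph{Step 4.}] If the multipliers had a positive limit, the critical points would split into finitely many subsonic waves, with total energy at least $\rho$ and total action bounded independently of $\rho$. This contradicts Step 2 for large $\rho$.
\end{itemize}
The approximation by Dirichlet problems follows Bellazzini and Ruiz \cite{BR}. The fourth order equation goes back to \cite{Gr03,Gr04,Maris08}, and the use of transverse dilations to \cite{Maris13}.

The same estimates describe the transonic limit in the degenerate case, and they give a second wave at every speed slightly below $\sqrt2$ when $F''(1)\neq3$; see Proposition \ref{prop}. A different type of nonuniqueness, due to Mari\c{s} and Pacherie, is described in \cite{Pacherie}.

\section{Proof of Theorem \ref{th:main}}

We may assume that $\gamma\le1$, and that $K$ is so large that $F_\circ$ satisfies (F1) and (F2) with $\gamma=0$. Both conditions are preserved under convex combinations. Unless stated otherwise, $F$ satisfies (F1), (F2) and $c\in[\frac12,\sqrt2]$. Constants $C$ depend only on $K$, and constants $C_A$ only on $K$ and $A$; they may change from line to line. We fix $\phi\in\cC_0^\infty(B(0,2);[0,1])$ with $\phi=1$ on $B(0,1)$.

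For $u\in\cX$ we write
$$
\psi=1+u,\quad s=|\psi|^2,\quad\eta=1-s,\quad j_k=\langle i\psi,\pa_k\psi\rangle,\quad G=\{|u|\le\tfrac12\}.
$$
Fix real functions $\Theta,\Xi\in\cC_0^\infty(\C)$ with $\Theta(z)=\arg(1+z)$ and $\Xi(z)=1-|1+z|^2$ for $|z|\le\frac34$, and put $\theta=\Theta(u)$, $\zeta=\Xi(u)$. Let
$$
\ell(u):=\frac12|\nabla u|^2+\frac12V(s)-\frac c2(\pa_1\theta-j_1).
$$
On $G$ we have $\zeta=\eta$, $\pa_k\theta-j_k=\eta\,\pa_k\theta$ and
\begin{equation}\label{eq:mad}
\ell(u)=\frac{|\nabla\eta|^2}{8s}+\frac s2|\nabla\theta|^2+\frac12V(s)-\frac c2\,\eta\,\pa_1\theta .
\end{equation}
On the complement $G^c$ we have
\begin{equation}\label{eq:bad}
|V(s)|\le C|u|^2,\qquad|\pa_k\theta|+|j_k|\le C|u||\pa_ku|,\qquad|u|^2\le16|u|^6 .
\end{equation}
Hence $\ell(u)\in L^1(\R^3)$, and we define $J(u):=\int\ell(u)\,dx$ on $\cX$. Since $j_1=\pa_1\operatorname{Im}u-\langle i\pa_1u,u\rangle$, this agrees with $E-cP$ for compactly supported $u$.

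Let $\Om$ be $\R^3$, a half-space or a ball of radius at least $1$. We call $u\in\cX$ a \emph{solution in $\Om$} if $u=0$ outside $\Om$ and $\psi$ solves the equation in \eqref{eq} weakly in $\Om$. Then $|\Delta u+ic\,\pa_1u|\le C|u|$ in $\Om$, and the standard $L^p$-estimates give
\begin{equation}\label{eq:reg}
\|u\|_{W^{2,4}(\Om\cap B(x,1))}+\|u\|_{\cC^{1,1/4}(\Om\cap B(x,1))}\le C\|u\|_{L^2(B(x,2))}\quad\text{for }x\in\R^3 .
\end{equation}
In particular, $u$ and $\nabla u$ are bounded and tend to $0$ at infinity. The identities in our first lemma are known \cite{Maris08}; we include the short proof.

\begin{Lem}\label{lem:id}
If $u$ solves \eqref{eq}, then $J(u)=T(u)$ and, with $h:=sF(s)+V(s)-\eta$,
\begin{equation}\label{eq:4th}
\Delta^2\eta-2\Delta\eta+c^2\pa_1^2\eta=2\Delta h-4\sum_{k,l}\pa_k\pa_l\langle\pa_ku,\pa_lu\rangle .
\end{equation}
\end{Lem}

\begin{proof}
Taking the scalar product of the equation with $i\psi$, $\psi$ and $\pa_l\psi$, and using $\pa_1j_l-\pa_lj_1=2\langle i\pa_1\psi,\pa_l\psi\rangle$, we get
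\begin{equation}\label{eq:laws}
\operatorname{div}j=\frac c2\pa_1\eta,\qquad\frac12\Delta s=|\nabla u|^2+cj_1-sF(s),\qquad\sum_k\pa_kS_{kl}=0,
\end{equation}
where
$$
S_{kl}:=\langle\pa_ku,\pa_lu\rangle-\frac c2\delta_{k1}(\pa_l\theta-j_l)-\delta_{kl}\,\ell(u)\in L^1(\R^3).
$$
Test the last identity with $x_l\phi(x/R)$ and let $R\to\infty$. This gives $\int S_{ll}\,dx=0$, and the sum over $l=2,3$ is $J(u)=T(u)$. In the equation $\sum_{k,l}\pa_k\pa_lS_{kl}=0$ the terms with $\theta$ cancel. Eliminating $j$ by the first two identities in \eqref{eq:laws}, we obtain \eqref{eq:4th}.
\end{proof}

\begin{Lem}\label{lem:lim}
Let $\Om_n=B(0,n)$ or $\Om_n=\R^3$, and let $u_n$ be solutions in $\Om_n$ with data $(F_n,c_n)$, where $F_n\to F$ locally uniformly and $c_n\to c$. Suppose that $\cE(u_n)$ is bounded, and let $x_n\in\Om_n$. Then $(u_n)$ is uniformly Lipschitz. A subsequence of $u_n(\cdot+x_n)$ converges locally uniformly and in $H^1_{loc}$ to a solution $w$ of \eqref{eq}, and $\cE(w)\le\liminf\cE(u_n)$ along it.
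\end{Lem}

\begin{proof}
The norms $|u_n|_6$ are bounded, so \eqref{eq:reg} holds uniformly. Along a subsequence, $\Om_n-x_n$ converges to $\R^3$ or to a half-space; call the limit $\Om$. The translates converge locally uniformly to some $w$, and their gradients converge pointwise off $\pa\Om$. By Fatou's lemma $w\in\cX$ satisfies the energy bound, and $w$ is a solution in $\Om$.

Suppose that $\Om$ is a half-space with unit normal $\nu$. On $\pa\Om$ we have $w=0$, hence $\sum_{k,l}S_{kl}\nu_k\nu_l=\frac12|\pa_\nu w|^2$. Testing $\sum_k\pa_kS_{kl}=0$ in $\Om$ with $\nu_l\phi(x/R)$ and summing over $l$, we find
$$
\int_{\pa\Om}|\pa_\nu w|^2\phi(x/R)\,d\sigma\le\frac CR\sum_{k,l}|S_{kl}|_1\to0\quad\text{as }R\to\infty .
$$
Thus $\pa_\nu w=0$. Since $F(1)=0$, the function $w$ solves the equation in all of $\R^3$.
\end{proof}

\begin{Lem}\label{lem:small}
Let $u$ be a solution in a ball or in $\R^3$. Let $\chi:\R^3\to[0,1]$ be smooth with $\nabla\chi$ compactly supported, and suppose that $|u|\le\eps\le\frac12$ on $\supp\chi$. Then
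\begin{equation}\label{eq:coer}
\Big(1-\frac c{\sqrt2}-C\eps\Big)e(u)\le\ell(u)\le Ce(u)\quad\text{on }\supp\chi,
\end{equation}
and
\begin{equation}\label{eq:neh}
\Big|\int_{\R^3}\chi\,\ell(u)\,dx\Big|\le C\eps\int_{\R^3}\chi\,e(u)\,dx+C|\nabla\chi|_3\,\|u\|_{L^6(\supp\nabla\chi)}\,\cE(u)^{1/2}.
\end{equation}
In particular, $|J(u)|\le C|u|_\infty\cE(u)$ whenever $|u|_\infty\le\frac12$.
\end{Lem}

\begin{proof}
Put $e_2:=\frac18|\nabla\eta|^2+\frac12|\nabla\theta|^2+\frac14\eta^2$. By \eqref{eq:mad} and (F1), on $\supp\chi$ we have $e(u)=e_2+O(\eps e_2)$ and $\ell(u)=e_2-\frac c2\eta\,\pa_1\theta+O(\eps e_2)$. As $|\eta\,\pa_1\theta|\le\sqrt2\,e_2$, we get \eqref{eq:coer}.

Near $\supp\chi$ the pair $(\eta,\theta)$ solves the Euler--Lagrange system of \eqref{eq:mad}. Test it with $(\chi\eta,\chi\theta)$, which vanishes on $\pa\Om$. The terms without $\nabla\chi$ add up to $\chi\big(2\ell(u)+O(\eps\,e(u))\big)$, and the others are bounded by $C|\nabla\chi||u|e(u)^{1/2}$. H\"older's inequality gives \eqref{eq:neh}. If $\chi$ is not compactly supported, apply this to $\chi\phi(\cdot/R)$; the additional error tends to $0$ as $R\to\infty$ because $u\in L^6$.
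\end{proof}

We now isolate the coercive part of the action. For $u\in\cX$ let
$$
r:=(1-\zeta)\pa_1\theta-\frac c2\zeta,\qquad
q:=|\pa_1\zeta|^2+r^2+(2-c^2)\zeta^2+\mathbf 1_{G^c}\big(|\pa_1u|^2+|u|^2\big),
$$
and
\begin{gather*}
Q(u):=\int_{\R^3}q\,dx,\qquad Z(u):=\int_{\R^3}\zeta^4+\mathbf 1_{G^c}|u|^2\,dx,\\
\Sigma(u):=\int_{\R^3}|\zeta|^{10/3}+\min\{|u|^{10},|u|^6\}\,dx .
\end{gather*}
These quantities are finite. On $G$ we have
\begin{equation}\label{eq:u1}
4|\pa_1u|^2=\frac{|\pa_1\eta|^2+(2r+c\eta)^2}{s},
\end{equation}
so that $|\pa_1u|\le C(\sqrt q+|\zeta|)$ on all of $\R^3$.

\begin{Lem}\label{lem:key}
There is $C_1=C_1(K)\ge1$ such that every $u\in\cX$ satisfies
\begin{equation}\label{eq:lower}
J(u)-T(u)\ge C_1^{-1}Q(u)-C_1Z(u)-C_1\gamma\,\cE(u).
\end{equation}
Moreover, if $T(u)\le A$, then
\begin{equation}\label{eq:sob}
Z(u)\le C\,\Sigma(u)\le C_A\,T(u)^{1/3}Q(u).
\end{equation}
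\end{Lem}

\begin{proof}
Completing the square in \eqref{eq:mad}, we find that on $G$
$$
\ell(u)-\frac12|\nabla_yu|^2=\frac{|\pa_1\eta|^2+4r^2+(2-c^2)\eta^2}{8s}+\frac12\Big(V(s)-\frac{\eta^2}{2s}\Big).
$$
By (F2), $V(s)=\frac12\eta^2+\frac12\eta^3+O(\eta^4+\gamma\eta^2)$, so the last bracket is $O(\eta^4+\gamma\eta^2)$. On $G^c$ the left side is at least $\frac14|\pa_1u|^2-C|u|^2$ by \eqref{eq:bad}, while $q\le C(|\pa_1u|^2+|u|^2)$. This proves \eqref{eq:lower}.

The first inequality in \eqref{eq:sob} is clear. Put $m:=\min\{|u|,1\}$, $M:=\int m^{10}dx$ and $Y:=\int|\zeta|^{10/3}dx$. Almost everywhere,
$$
m^8\le8\int_\R m^7|\pa_1u|\,dx_1,\qquad m^6\le6\int_\R m^5|\pa_ku|\,dx_k\quad(k=2,3).
$$
We multiply the square roots of these three inequalities and integrate, as in Gagliardo's proof of the Sobolev inequality. The result is
$$
M\le C\Big(\int m^7|\pa_1u|\,dx\Big)^{1/2}\int m^5|\nabla_yu|\,dx\le C\Big(\int m^7|\pa_1u|\,dx\Big)^{1/2}M^{1/2}T^{1/2}.
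$$
Since $|\pa_1u|\le C(\sqrt q+|\zeta|)$ and $m\le1$, we get $M\le CT(M^{1/2}Q^{1/2}+M^{7/10}Y^{3/10})$. Hence
\begin{equation}\label{eq:M}
M\le C\big(T^2Q+T^{10/3}Y\big).
\end{equation}
Next, multiply $\frac c2\zeta=(1-\zeta)\pa_1\theta-r$ by $|\zeta|^{4/3}\zeta$, integrate, and move $\pa_1$ off $\theta$. This is allowed since $\zeta\in H^1\cap L^\infty$, $\theta\in L^\infty$ and $\pa_1\theta\in L^2$. Using $|\theta|+|\zeta|\le Cm$, we obtain
$$
Y\le C\int|\zeta|^{4/3}m\sqrt q\,dx\le CY^{2/5}M^{1/10}Q^{1/2},\qquad\text{that is,}\quad Y^6\le CQ^5M .
$$
Together with \eqref{eq:M} this gives $Y\le C(T^{1/3}+T^{2/3})Q$, and then $M\le C_AT^2Q$.

Finally, let $f:=(|u|-\frac12)^+$. The Sobolev inequality, rescaled in $x_1$, yields $|f|_6^6\le C|\pa_1f|_2^2|\nabla_yf|_2^4\le CQT^2$. As $\min\{|u|^{10},|u|^6\}\le m^{10}+64f^6$, the proof is complete.
\end{proof}

In dimension three $T$ is invariant under dilations in $y$, so it does not control the width of a function. The next lemma shows that it does so for solutions. Its last step resembles the use in \cite{BM} of the fact that a Sobolev function cannot jump; for the ODE compare \cite{Chiron}, and see \cite[Section 6]{Maris13} for a related nondegeneracy question.

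\begin{Lem}\label{lem:width}
If $u$ solves \eqref{eq}, $T(u)\le A$ and $Q(u)\le2C_1^2Z(u)$, then $Q(u)\le C_A$.
\end{Lem}

\begin{proof}
Suppose that $u_n$ satisfy the assumptions with data $(F_n,c_n)$ and that $\sigma_n^2:=Q(u_n)\to\infty$. We may assume that $c_n\to c$ and that $F_n\to F$ locally uniformly, where $F$ is bounded and Lipschitz with $F(1)=0$. Put $w_n(x_1,y):=u_n(x_1,\sigma_ny)$. Then, by \eqref{eq:sob},
$$
T(w_n)\le A,\qquad Q(w_n)=1,\qquad Z(w_n)\ge(2C_1^2)^{-1},\qquad\Sigma(w_n)\le C_A .
$$
For $0<\eps<\frac12$ let $\mu_n$ be the measure of $\{|w_n|>\eps\}$. H\"older's inequality gives
$$
Z(w_n)\le C\eps^{2/3}\Sigma(w_n)+C\mu_n+C\mu_n^{2/3}\Sigma(w_n)^{1/3}.
$$
Hence $\mu_n$ is bounded away from $0$ for some fixed $\eps$. The functions $f_n:=(|w_n|-\eps/2)^+$ vanish outside sets of bounded measure, and $|\pa_1w_n|\le C(\sqrt q+1)$. So $(f_n)$ is bounded in $H^1(\R^3)$, and it does not tend to $0$ in $L^3$. By Lions' lemma \cite[Lemma I.1]{Lions}, after translations and along a subsequence, $f_n$ does not tend to $0$ in $L^2(B(0,1))$. The sequence $(w_n)$ is bounded in $H^1_{loc}$, so we may assume that $w_n\to w\ne0$ in $L^2_{loc}$ and a.e. Moreover,
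$$
\nabla_yw\in L^2(\R^3),\qquad\int_{\R^3}\min\{|w|^{10},|w|^6\}\,dx<\infty .
$$

In the equation for $1+w_n$ the operator $\Delta_y$ carries the factor $\sigma_n^{-2}\to0$. Therefore, for a.e.\ $y$, the function $\varphi:=1+w(\cdot,y)$ solves
$$
\varphi''+ic\varphi'+F(|\varphi|^2)\varphi=0\quad\text{on }\R .
$$
The integrability of $w$ and the one-dimensional version of \eqref{eq:reg} show that $\varphi\to1$ and $\varphi'\to0$ at $\pm\infty$. With $s=|\varphi|^2$, the first integrals are $|\varphi'|^2=V(s)$ and $\langle i\varphi,\varphi'\rangle=\frac c2(1-s)$. They imply
$$
s''=g(s):=2V(s)+c^2(1-s)-2sF(s),\qquad\tfrac12(s')^2=H(s):=\int_1^sg(t)\,dt,
$$
where $g$ is locally Lipschitz and $g(1)=0$.

Suppose that $s\not\equiv1$. By uniqueness for the Cauchy problem, $s$ never equals $1$, and it attains an extremal value $s_0\neq1$ with $H(s_0)=0$. There is no zero of $H$ strictly between $s_0$ and $1$. Otherwise $s$ would have two critical points, would be symmetric about both, and hence periodic. So there is at most one possible value $s_0$ on each side of $1$, and $s_0$ determines $s$ up to a translation.

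It follows that, outside a null set, the function
$$
N(y):=\int_\R\min\big\{\big|1-|1+w(x_1,y)|^2\big|,1\big\}^{10}dx_1
$$
takes at most three values. On the other hand, $N\le C\int\min\{|w|,1\}^{10}dx_1$ and $|\nabla N|\le C\int\min\{|w|,1\}^9|\nabla_yw|\,dx_1$, so $N\in W^{1,1}(\R^2)$. Its gradient vanishes a.e.\ on every level set, hence $N=0$. Thus $s\equiv1$ and $|\varphi'|^2=V(1)=0$ for a.e.\ $y$. This means that $w=0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:apriori}
For every $A>0$ there are $\eps_A>0$ and $\Lambda_A>0$, depending only on $K$ and $A$, such that every solution to \eqref{eq} with $T(u)\le A$ and $\gamma(1+\cE(u))^3\le\eps_A$ satisfies
$$
\cE(u)\le\Lambda_A\,T(u).
$$
\end{Lem}

\begin{proof}
Take $\eps_A\le1$. We first show that
\begin{equation}\label{eq:Q}
Q\le C_AT+C\gamma\,\cE .
\end{equation}
By Lemma \ref{lem:id} and \eqref{eq:lower}, $Q\le C_1^2(Z+\gamma\cE)$. If $Z\le\gamma\cE$, then \eqref{eq:Q} follows. Otherwise $0<Q\le2C_1^2Z$. Then \eqref{eq:sob} gives $T\ge1/C_A$, Lemma \ref{lem:width} gives $Q\le C_A$, and \eqref{eq:Q} follows again.

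Put $D:=Q+T$. Then $D\le C_A$, so $\Sigma(u)\le C_A$ by \eqref{eq:sob}, and $|u|+|\nabla u|\le C_A$ by \eqref{eq:reg}. Let
$$
\omega:=\sqrt q+|\nabla_yu|+\eta^2 .
$$
Since $\int\eta^4dx\le C_AZ\le C_AQ$, we have
$$
\omega\le C_A,\qquad|\omega|_2\le C_AD^{1/2},\qquad|\nabla u|\le C(\omega+|\eta|).
$$
Write $\xi=(\xi_1,\xi')$. The Fourier transform of \eqref{eq:4th} is
$$
L(\xi)\,\widehat\eta=\xi_1^2\,\widehat g_1+\sum_{k\ge2}\xi_1\xi_k\,\widehat g_k+\sum_{k,l\ge2}\xi_k\xi_l\,\widehat g_{kl},
$$
where $L(\xi)=|\xi|^4+2|\xi|^2-c^2\xi_1^2\ge|\xi|^4+2|\xi'|^2$ and, for $k,l\in\{2,3\}$,
$$
g_1=4|\pa_1u|^2-2h,\qquad g_k=8\langle\pa_1u,\pa_ku\rangle,\qquad g_{kl}=4\langle\pa_ku,\pa_lu\rangle-2\delta_{kl}h .
$$
By (F1), $|h|\le C_A\eta^2$. Hence all these functions are bounded by $C_A(|\nabla u|^2+\eta^2)\le C_A\omega$.

For $g_1,g_2,g_3$ we need the sharper bound
\begin{equation}\label{eq:cancel}
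|g_k|\le C_A\,\omega(\omega+|\eta|)+C_A\gamma^{1/6}|\eta|^{11/6},\qquad k=1,2,3 .
\end{equation}
It is clear for $k=2,3$, and it holds on $G^c$, where $\omega\ge\frac12$. On $G$, conditions (F1) and (F2) give
$$
\big|F(s)-\eta-\tfrac32\eta^2\big|\le C|\eta|^3+C\min\{\gamma|\eta|,\eta^2\}\le C|\eta|^3+C\gamma^{1/6}|\eta|^{11/6}.
$$
Since $V(s)=\frac12\eta^2+O(|\eta|^3)$, it follows that $h=\eta^2+O(|\eta|^3+\gamma^{1/6}|\eta|^{11/6})$. By \eqref{eq:u1} and $(2-c^2)\eta^2\le q$, we also have $4|\pa_1u|^2=2\eta^2+O(q+|\eta|\sqrt q+|\eta|^3)$. The terms with $\eta^2$ cancel in $g_1$, which proves \eqref{eq:cancel}.

Let $\kappa(\xi):=\mathbf 1_{\{|\xi|\le1\}}\,\xi_1^2/(\xi_1^4+|\xi'|^2)$. Then $|\xi'|^2/L\le1$ and $|\xi_1\xi_k|/L\le\kappa+1$ for $k=1,2,3$. Integrating first in $\xi'\in\R^2$, we see that
$$
\int_{\R^3}\kappa^{12/5}\,d\xi\le C\int_{-1}^1|\xi_1|^{-4/5}\,d\xi_1<\infty .
$$
Plancherel's theorem and the H\"older and Hausdorff--Young inequalities now yield
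$$
|\eta|_2\le C_A|\omega|_2+C|\kappa|_{12/5}\sum_{k=1}^3|\widehat g_k|_{12}\le C_AD^{1/2}+C\sum_{k=1}^3|g_k|_{12/11}.
$$
As $\omega$ and $\eta$ are bounded,
$$
|\omega^2|_{12/11}\le C_A|\omega|_2^{11/6}\le C_AD^{1/2},\qquad|\omega\eta|_{12/11}\le|\omega|_2|\eta|_{12/5}\le C_AD^{1/2}|\eta|_2^{5/6}.
$$
Therefore, by \eqref{eq:cancel},
$$
|\eta|_2\le C_AD^{1/2}\big(1+|\eta|_2^{5/6}\big)+C_A\gamma^{1/6}|\eta|_2^{11/6}.
$$
Since $\gamma|\eta|_2^5\le C_A\gamma\cE^{5/2}\le C_A\eps_A$, the last term is at most $\frac12|\eta|_2$ if $\eps_A$ is small. Young's inequality then gives $|\eta|_2\le C_A(D^{1/2}+D^3)\le C_AD^{1/2}$. Using \eqref{eq:Q}, we conclude that
$$
\cE\le C\big(|\omega|_2^2+|\eta|_2^2\big)\le C_AD\le C_AT+C_A\gamma\,\cE .
$$
The last term can be absorbed after decreasing $\eps_A$ once more.
\end{proof}

We turn to the relaxed problem. For $\lambda\ge0$ put
$$
F^\lambda:=\frac{F+\lambda F_\circ}{1+\lambda},\qquad c^\lambda:=\frac c{1+\lambda},\qquad J^\lambda:=\frac{J+\lambda\cE}{1+\lambda}.
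$$
Then $F^\lambda$ satisfies (F1) and (F2), and $J^\lambda$ is the action with data $(F^\lambda,c^\lambda)$.

\begin{Lem}\label{lem:mp}
There are positive constants $\delta$, $A_1$, $\rho_0$, $n_0$, depending only on $K$, with the following property. Let $c\in[1,\sqrt2]$, $\rho\ge\rho_0$, $\gamma\rho\le\delta$ and $n\ge n_0$. Then there are $\lambda\in[0,1]$ and a solution $u$ in $B(0,n)$ with data $(F^\lambda,c^\lambda)$ such that
$$
\delta\le J^\lambda(u)\le A_1,\qquad\cE(u)\le A_1\rho,\qquad\lambda=0\ \text{ if }u\in\cD .
$$
\end{Lem}

\begin{proof}
We start with a test function of vortex ring type, cf.\ \cite{Maris13}. Let $\vartheta$ be smooth with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=2\pi$ on $[1,\infty)$. Let $\chi_R\in\cC_0^\infty(\R^2;[0,1])$ be equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge R+1$, with $|\nabla\chi_R|\le2$. Put $v(x):=\chi_R(y)(e^{-i\vartheta(x_1/a)}-1)$. On each line with $|y|\le R$ the potential vanishes and $\frac12\int\langle i\pa_1v,v\rangle\,dx_1=\pi$. Hence
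$$
J(v)\le\pi R^2(C/a-\pi)+C(a)R\qquad\text{for }R\ge1 .
$$
We fix $a$ and then $R$, depending only on $K$, so that $J(v)<0$. Choose $n_0\ge1$ with $\supp v\subset B(0,n_0)$, and $A=A(K)$ such that $J(tv)\le A$ and $\cE(tv)\le A$ for $t\in[0,1]$.

Let $\beta(t):=((t-1)^+)^2$ and $b(u):=\beta(\cE(u)/\rho)$, so that $b$ vanishes exactly on $\cD$. For $\rho\ge A$ and $\mu\in[1,2]$ consider the $\cC^1$-functional
$$
I_\mu:=J+\mu b\quad\text{on }H_0^1(B(0,n);\C),
$$
and let $d_\mu$ be the infimum of $\max I_\mu$ over all paths from $0$ to $v$. Clearly $d_\mu\le A$, and $d_\mu$ is nondecreasing in $\mu$.

By Lemma \ref{lem:key} there is $\delta_0=\delta_0(K)\in(0,\min\{1,T(v)\})$ such that $J(u)\ge\delta_0-C_1\gamma\cE(u)$ whenever $T(u)=\delta_0$. Put $\delta:=\delta_0/(4C_1)$. If $\gamma\rho\le\delta$ and $T(u)=\delta_0$, then
$$
I_\mu(u)\ge\delta_0+\inf_{t\ge0}\Big(\beta(t)-\frac{\delta_0}4t\Big)\ge\frac{\delta_0}2 .
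$$
Every path meets the set $\{T=\delta_0\}$, so $d_\mu\in[\delta_0/2,A]$.

Hence there is $\mu\in(1,2)$ at which $d_\mu$ has a derivative not exceeding $A$. For every small $\tau>0$ we find a path on which $I_{\mu+\tau}\le d_\mu+(A+2)\tau$. At each point of this path where $I_\mu\ge d_\mu-\tau$, we have
$$
b=(I_{\mu+\tau}-I_\mu)/\tau\le A+3 .
$$
We claim that $I_\mu$ has a Palais--Smale sequence at the level $d_\mu$ in $\{b\le A+4\}$. This set is bounded, and it contains a uniform neighbourhood of $\{b\le A+3\}$. If the claim were false, the deformation lemma \cite[Lemma 2.3]{Willem} would give $\eps>0$ and a continuous map which does not increase $I_\mu$, fixes $0$ and $v$, and sends $\{I_\mu\le d_\mu+\eps,\ b\le A+3\}$ into $\{I_\mu\le d_\mu-\eps\}$. Applied to the above path with $(A+2)\tau<\eps$, it would produce a path with $\max I_\mu<d_\mu$. This proves the claim.

We have $I_\mu'(u)=J'(u)+\lambda\cE'(u)$ with $\lambda=\lambda(u):=\mu\beta'(\cE(u)/\rho)/\rho\ge0$. This is $-(1+\lambda)\Delta u$ plus terms which are compact on the bounded domain. So a subsequence of the Palais--Smale sequence converges to a critical point $u$ with $I_\mu(u)=d_\mu$ and $b(u)\le A+4$. It is a solution in $B(0,n)$ with data $(F^\lambda,c^\lambda)$, and $\lambda=0$ if $u\in\cD$.

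Put $t:=\cE(u)/\rho$ and $t_0:=1+\sqrt{A+4}$. Then $t\le t_0$ and $\lambda\le4t_0/\rho$, so $\lambda\le1$ for $\rho\ge\rho_0:=\max\{A,4t_0\}$. Finally,
$$
(1+\lambda)J^\lambda(u)=d_\mu+\mu\big(t\beta'(t)-\beta(t)\big)\in\big[\delta_0/2,\ A+4t_0^2\big].
$$
The assertion follows with $A_1:=A+4t_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the constants of Lemma \ref{lem:mp}, and those of Lemma \ref{lem:apriori} for $A=A_1$. We fix first $\rho$ and then $\gamma_K\in(0,1]$ so that
\begin{equation}\label{eq:choice}
\rho>\max\{\rho_0,\Lambda_{A_1}A_1\},\qquad\gamma_K\rho\le\delta,\qquad\gamma_K(1+A_1\rho)^3\le\eps_{A_1}.
\end{equation}
Both depend only on $K$. Let $\gamma\le\gamma_K$ and $c\in[1,\sqrt2]$, and let $(u_n,\lambda_n)$ be given by Lemma \ref{lem:mp} in $B(0,n)$. We may assume that $\lambda_n\to\lambda\in[0,1]$.

Suppose that $\lambda>0$. Then $\cE(u_n)>\rho$ for large $n$, and $c^{\lambda_n}\to c^\lambda<\sqrt2$. By Lemma \ref{lem:small} there are $\eps\in(0,\frac12)$ and $C'>0$ such that, for large $n$,
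\begin{equation}\label{eq:ext}
\int_{\R^3}\chi\,e(u_n)\,dx\le C'|\nabla\chi|_3\,\|u_n\|_{L^6(\supp\nabla\chi)}
\end{equation}
for every $\chi$ as in that lemma with $|u_n|\le\eps$ on $\supp\chi$.

The functions $u_n$ are uniformly Lipschitz and bounded in $L^6$. So any set of points of $\{|u_n|\ge\eps\}$ with mutual distances at least $2$ has bounded cardinality. Passing to a subsequence, we find $k\ge0$, $R_0>0$ and points $x_n^1,\dots,x_n^k\in B(0,n)$ such that
$$
\{|u_n|\ge\eps\}\subset\bigcup_{i=1}^kB(x_n^i,R_0),\qquad|x_n^i-x_n^{i'}|\to\infty\quad\text{for }i\ne i'.
$$
By Lemma \ref{lem:lim} we may assume that $u_n(\cdot+x_n^i)\to w_i$, where $w_i$ solves \eqref{eq} with data $(F^\lambda,c^\lambda)$ and $\cE(w_i)\le A_1\rho$.

For $R>R_0$ and large $n$, apply \eqref{eq:ext} to $\chi_{n,R}:=1-\sum_i\phi((\cdot-x_n^i)/R)$. The norm $|\nabla\chi_{n,R}|_3$ does not depend on $n$ or $R$, and $w_i\in L^6$. Hence
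$$
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\R^3}\chi_{n,R}\,e(u_n)\,dx=0 .
$$
By \eqref{eq:coer}, the same is true for the absolute value of the action density. In view of the local convergence and Lemma \ref{lem:id}, we obtain
$$
\sum_{i=1}^k\cE(w_i)=\lim_{n\to\infty}\cE(u_n)\ge\rho,\qquad\sum_{i=1}^kT(w_i)=\sum_{i=1}^kJ^\lambda(w_i)=\lim_{n\to\infty}J^{\lambda_n}(u_n)\le A_1 .
$$
By \eqref{eq:choice}, Lemma \ref{lem:apriori} applies to each $w_i$. It gives $\rho\le\Lambda_{A_1}A_1$, which contradicts \eqref{eq:choice}.

Therefore $\lambda=0$. If $|u_n|_\infty\le\frac12$, then Lemma \ref{lem:small} gives $\delta\le J^{\lambda_n}(u_n)\le C|u_n|_\infty A_1\rho$. So in every case there are $x_n\in B(0,n)$ with $|u_n(x_n)|\ge1/C$. By Lemma \ref{lem:lim}, a subsequence of $u_n(\cdot+x_n)$ converges to a solution $u$ of \eqref{eq} with the original data $(F,c)$, such that $|u(0)|\ge1/C$ and $\cE(u)\le A_1\rho$. It is nonconstant because $u\in L^6$. This proves the main assertion.

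$(a)$ Enlarge $K$ so that $K\ge\sup|F_*'''|$. By Taylor's formula, $F$ satisfies (F2) with $\gamma=\sup|F'-F_*'|$.

$(b)$ Let $F_1$ be smooth, with $F_1(s)=1-s$ for $s\le2$, $F_1\le-1$ for $s\ge2$, and $F_1$ constant for large $s$. Let $\chi\in\cC_0^\infty((-1,1))$ be equal to $1$ near $0$. For $0<\eps<\tau\le\min\{\delta,\frac14\}$ put
$$
F_*:=F_1+\chi\Big(\frac{s-1}\tau\Big)(F_\circ-F_1),\qquad F:=F_*-\chi\Big(\frac{s-1}\eps\Big)(F_\circ-F_1).
$$
The difference $F_\circ-F_1$ vanishes at $s=1$ together with its first derivative. Hence $\sup|F'-F_1'|\le C\tau$ and $\sup|F'-F_*'|\le C\eps$, and the $\cC^2$-norm of $F$ is bounded, with constants independent of $\eps$ and $\tau$. Moreover, $F=F_1$ near $s=1$ and for $|s-1|\ge\tau$, while $F_*=F_\circ$ near $s=1$. Fix $\tau$ with $C\tau\le\delta$. By $(a)$, $F$ admits a sonic wave $\psi$ if $\eps$ is small.

The set $\{|\psi|^2>\frac32\}$ is bounded, and on it \eqref{eq:laws} gives
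$$
\tfrac12\Delta s\ge-s\big(c^2/4+F(s)\big)\ge0 .
$$
By the maximum principle this set is empty. So $\psi$ remains a solution when we redefine $F(s):=1-s$ for $s\ge2$, and the new function has all the required properties.
\end{proof}

We end with two consequences for speeds just below $\sqrt2$.

\begin{Prop}\label{prop}
Let $F$ satisfy (F1) and (F2).\\
$(a)$ Suppose that $\gamma=0$. Let $u_n$ be nonconstant solutions to \eqref{eq} with speeds $c_n\to\sqrt2^{\,-}$ and bounded action, for instance the least action waves of \cite{Maris13}. Then $\cE(u_n)$ is bounded and, up to translations, a subsequence converges locally uniformly to a nonconstant sonic wave.\\
$(b)$ Suppose that $\gamma\le\gamma_K$, $F\in\cC^3$ and $F''(1)\ne3$. Then for every $c<\sqrt2$ close to $\sqrt2$, problem \eqref{eq} has two nonconstant solutions with different energies.
\end{Prop}

\begin{proof}
$(a)$ The least action waves have bounded action, by comparison with the waves of Theorem \ref{th:main}. Let $T(u_n)=J(u_n)\le A$. Lemma \ref{lem:apriori} gives $\cE(u_n)\le\Lambda_AT(u_n)\le\Lambda_AA$. If $|u_n|_\infty\le\frac12$, then Lemma \ref{lem:small} shows that $0<T(u_n)\le C|u_n|_\infty\Lambda_AT(u_n)$. Thus $|u_n|_\infty$ is bounded away from $0$, and Lemma \ref{lem:lim} applies.

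$(b)$ The waves of Theorem \ref{th:main} satisfy $|E(u)|\le C\cE(u)\le CC_K$. By \eqref{eq:CM}, the energy of the least action waves tends to infinity as $c\to\sqrt2$.
\end{proof}

\end{document}
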